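\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\NM{\mathcal{N\!M}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\defn{\begin{definition}\upshape}
\def\edefn{\end{definition}}

\title{Small, $nm$-stable compact $G$-groups\\ via the Frattini argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Krupi\'nski and Wagner that a small, $nm$-stable compact $G$-group is nilpotent-by-finite, and is abelian-by-finite when its $\NM$-rank is finite or a power of $\omega$. Nilpotency is obtained directly, by counting normalizers of Sylow subgroups, without first showing that the group is solvable-by-finite.
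\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Krupi\'nski's Polish structures \cite{kr} provide a version of stability theory in which orbits of a Polish group take the place of types. This note concerns the compact groups of that theory.

\defn
A {\em compact $G$-group} is a pair $(H,G)$ consisting of a compact Hausdorff group $H$ and a Polish group $G$ which acts on $H$ faithfully, continuously and by automorphisms. It is {\em small} if $G$ has countably many orbits on each $H^n$, $n<\omega$.
\edefn

Write $G_A$ for the pointwise stabilizer of a finite set $A\subseteq H$.

\defn
Let $A\subseteq B$ be finite subsets of $H$. An element $a$ is {\em $nm$-dependent} on $B$ over $A$ if $\{g\in G_A: ga\in G_Ba\}$ is meager in $G_A$. The {\em $\NM$-rank} is the least function, with values in the ordinals and $\infty$, such that $\NM(a/A)\geq \NM(a/B)+1$ whenever this happens. Put $\NM(H)=\sup_{a\in H}\NM(a/\emptyset)$. A small $(H,G)$ is {\em $nm$-stable} if $\NM(H)$ is an ordinal.
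\edefn

The case of a profinite $G$ goes back to Newelski \cite{ne01}, and in that case Wagner \cite{wa03} showed that smallness and $nm$-stability force $H$ to be abelian-by-finite. Krupi\'nski conjectured the same for Polish $G$, and proved that $H$ is solvable-by-finite \cite[Conjecture 5.31, Theorem 5.19]{kr}. Krupi\'nski and Wagner \cite{kw} then established the two structure theorems which we reprove here.

\begin{theorem}\label{A}
Every small, $nm$-stable compact $G$-group is nilpotent-by-finite.
\end{theorem}

\begin{theorem}\label{B}
Every small compact $G$-group whose $\NM$-rank is finite, or equals $\omega^\alpha$ for an ordinal $\alpha$, is abelian-by-finite.
\end{theorem}

The proof of Theorem \ref{A} in \cite{kw} starts from the solvability theorem. It analyzes actions of abelian groups through their endomorphism rings and the leading terms of their ranks, and ends with a double induction. Theorem \ref{B} is then deduced from a commensurability result, which rests on virtual isogenies and on part of an argument in \cite{wa03}. Lee \cite{le} later carried the same proofs over to a measure-theoretic setting.

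Our proof of Theorem \ref{A} needs neither the solvability theorem, nor rings, nor ordinal arithmetic. Rank serves only as a descending chain condition. The main observation is Lemma \ref{frattini}: if an automorphism group with countably many orbits on pairs preserves each member of a basis of open normal subgroups, then some open subgroup is pronilpotent. A compact $G$-group need not have such a basis, but Baire's theorem supplies one in a minimal counterexample. For Theorem \ref{B} we work directly with the commutator map, and so avoid the commensurability result, virtual isogenies and the independence calculus. From the theory of Polish structures we quote only the basic Facts \ref{basic} and \ref{lascar}.

Several ingredients are borrowed. Lemma \ref{schur} and its proof adapt the lemma on virtual autogenies in \cite{kw}, which comes from \cite[Lemma 14]{wa03}. The rank computation in the case $\omega^\alpha$ is that of \cite{kw}. Treating the commutator as a bilinear map is familiar from $\omega$-categorical groups \cite{ew}. The way we exploit finiteness of the set of maximal normal subgroups follows work of Zalesskii \cite{za} and Reid \cite{re} on just infinite groups, and choosing a finite subgroup with minimal centralizer is a standard device for groups with a chain condition on centralizers (cf.\ \cite{br}).

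The examples of infinite rank in \cite{kw} are independent of the two theorems, and we do not revisit them. Nor do we settle the full conjecture.

\section{Definitions and facts}

Throughout, $(H,G)$ is a small compact $G$-group. The first fact collects \cite[Propositions 5.7 and 5.12, Remarks 5.10 and 5.11]{kr}.

\begin{fact}\label{basic}
(i) $H$ is locally finite and profinite, and has a countable basis.\\
(ii) The setwise stabilizer of a clopen subset of $H$ is open in $G$.\\
(iii) If $V$ is an open subgroup of $G$, then $(H,V)$ is small and has the same $\NM$-rank function as $(H,G)$.
\end{fact}

\defn
A subgroup of $G$ is {\em large} if it has the form $V\cap G_A$, with $V$ an open subgroup of $G$ and $A\subseteq H$ finite. A subgroup of $H$ is {\em admissible} if it is closed and invariant under some large subgroup.
\edefn

A large subgroup has countably many orbits on each $H^n$, and the intersection of two large subgroups is large. Hence a closed subgroup defined group-theoretically from finitely many elements and admissible subgroups is admissible. By Fact \ref{basic}(ii), so is every open subgroup of an admissible subgroup. We use this without further comment.

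If a closed subgroup $K$ is invariant under $V\cap G_A$, then in the language of \cite{kr} it is $A$-closed in $(H,V)$. It therefore has a rank $\NM(K)=\sup_{k\in K}\NM(k/A)$, which does not depend on the choice of $V$ and $A$. The rank of a coset space is defined likewise, from the action on cosets. The next fact is \cite[Corollary 5.6]{kr}, applied in $(H,V)$; the symbol $\oplus$ denotes the natural sum.

\begin{fact}[Lascar inequalities]\label{lascar}
If $K\le L$ are admissible, then
$$\NM(K)+\NM(L/K)\le \NM(L)\le \NM(K)\oplus \NM(L/K).$$
In particular, if $(H,G)$ is $nm$-stable, then $\NM(K)\le \NM(L)$, with equality exactly when $K$ is open in $L$.
\end{fact}

For subgroups $A,B$ of a profinite group, $[A,B]$ is the {\em closed} subgroup generated by the commutators $[a,b]$. We put $[A,{}_0B]=A$ and $[A,{}_{n+1}B]=[[A,{}_nB],B]$. For a subset $S$ and a closed normal subgroup $D$, let
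$$C_B(S \bmod D)=\{b\in B: [s,b]\in D \mbox{ for all } s\in S\}.$$

\begin{remark}\label{baire}
Let $A,B,D$ be closed subgroups of a profinite group $X$ with a countable basis, where $D$ is normal. Suppose that the set of $a\in A$ for which $C_B(a \bmod D)$ is open in $B$ is non-meager in $A$. Then $[A\cap U,B\cap U]\le D$ for some open normal subgroup $U$ of $X$.
\end{remark}
{\em Proof.} The set in question is the union of the countably many closed subgroups $C_A((B\cap W) \bmod D)$, with $W$ open and normal in $X$. One of them is non-meager, hence open in $A$. Take $U\le W$ such that $A\cap U$ lies in it. \hfill $\blacksquare$

\section{Structure of small, $\boldsymbol{nm}$-stable compact $\boldsymbol{G}$-groups}

Each of the two theorems needs one lemma. We begin with the counting argument behind Theorem \ref{A}, which reappears as Theorem \ref{nilpotent}.

\begin{lemma}\label{frattini}
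Let $\Gamma$ act by automorphisms on a profinite group $X$, with countably many orbits on $X^2$. Let $X_1\ge X_2\ge\dots$ be $\Gamma$-invariant open normal subgroups of $X$. Then there is $k$ such that $X_k/X_l$ is nilpotent for all $l\ge k$.
\end{lemma}
{\em Proof.} After factoring out $\bigcap_k X_k$, we may assume that the $X_k$ form a basis at $e$. By Baire's theorem, the closure of some orbit contains a box $aX_k\times bX_k$. Fix $l\ge k$, pass to the finite group $X/X_l$, and put $Y=X_k/X_l$. All pairs in $aY\times bY$ now lie in one $\Gamma$-orbit.

Let $p$ be a prime and $s$ the number of Sylow $p$-subgroups of $Y$. By the Frattini argument, each of them is normalized by exactly $|Y|/s$ elements of each coset of $Y$. In particular, $aY\times bY$ contains a pair whose two entries normalize a common Sylow $p$-subgroup of $Y$. This property is $\Gamma$-invariant, so all $|Y|^2$ pairs have it. Hence
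$$|Y|^2\le s\cdot(|Y|/s)^2,$$
and $s=1$. Thus all Sylow subgroups of $Y$ are normal. \hfill $\blacksquare$

\begin{theorem}\label{nilpotent}
Every small, $nm$-stable compact $G$-group is nilpotent-by-finite.
\end{theorem}
{\em Proof.} In this proof, `normal' means closed and normal in $H$. Call a normal subgroup $K$ {\em tame} if $[K,{}_nW]=\{e\}$ for some $n$ and some open normal $W\le H$. It suffices to show that $H$ is tame, since the corresponding $W$ is then nilpotent.

Tameness passes to smaller normal subgroups and to products of two tame subgroups. Also, if $L$ is normal and $[L,{}_nW]$ is tame for some open normal $W$, then $L$ is tame. In particular, a normal subgroup $L$ with a tame subgroup $K$ of finite index is tame: take $W=C_H(L/K)$.

Suppose that $H$ is not tame, and choose a non-tame admissible normal subgroup $N$ of least rank. By Fact \ref{lascar} and the last observation,
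\begin{equation*}\tag{$*$}
\mbox{an admissible normal $K\le N$ is tame iff $[N:K]$ is infinite.}
\end{equation*}
Let $\cL$ be the set of normal subgroups which are open in $N$; it is a countable basis at $e$ in $N$. For $L\in\cL$, let $\cM(L)$ be the set of maximal members of $\{M\in\cL: M<L\}$. As $H$ is profinite, each normal subgroup properly contained in $L$ lies in a member of $\cM(L)$.\\[3mm]
{\bf Claim 1.} $\cM(L)$ is finite for every $L\in\cL$.\\[2mm]
{\em Proof of Claim 1.} Suppose not. If $L_0\in\cL$ and $L_0\le L$, then only finitely many $M\in\cM(L)$ contain $L_0$. The others satisfy $ML_0=L$, so that every coset of $L_0$ in $L$ meets both $M$ and $L\setminus M$. Thus, for each cofinite $\mathcal S\subseteq\cM(L)$, the open sets $\bigcup_{M\in\mathcal S}M$ and $\bigcup_{M\in\mathcal S}(L\setminus M)$ are dense in $L$. By Baire's theorem, some $x\in L$ lies inside infinitely many, and outside infinitely many, members of $\cM(L)$.

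Let $K$ be the smallest normal subgroup containing $x$. It is admissible, and it has infinite index in $N$ because it lies in every $M$ containing $x$. By $(*)$, $[K,{}_nW]=\{e\}$ for some $n$ and some open normal $W$. If $x\notin M\in\cM(L)$, then $L=KM$, and so $[L,{}_nW]\le M$. Hence the admissible group $[L,{}_nW]$ also has infinite index in $N$, and is tame. Then $L$ is tame, contrary to $(*)$. \hfill $\square$\\[3mm]
{\bf Claim 2.} $N$ contains a largest tame subgroup $K$, and $K$ is admissible.\\[2mm]
{\em Proof of Claim 2.} The tame subgroups contained in $N$ form a directed family. The closure $K$ of their union is normal and admissible. If $K$ is not tame, then $K\in\cL$ by $(*)$, and each member of the family lies in a member of $\cM(K)$. Since the family is directed and $\cM(K)$ is finite, one member of $\cM(K)$ contains the whole union. This is impossible, as the union is dense in $K$. \hfill $\square$\\[3mm]
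{\bf Claim 3.} There is an open normal $W\le H$ such that each $L\in\cL$ contains $[N,{}_nW]$ for all sufficiently large $n$.\\[2mm]
{\em Proof of Claim 3.} Each member of $\cL$ other than $N$ belongs to $\cM(L)$ for some $L$ of smaller index in $N$. By Claim 1 and induction, $\cL$ has finitely many members of index at most $k$. Let $N_k\in\cL$ be their intersection, and $W_k=C_H(N/N_k)$. With $H$ acting on $N$ by conjugation, put
$$X=N\rtimes H,\qquad X_k=N_k\rtimes W_k .$$
Then $X_k$ is an open normal subgroup of $X$, being the kernel of the map onto $(N/N_k)\rtimes(H/W_k)$. A large subgroup preserving $N$ acts coordinatewise on $X$, preserves every $X_k$, and has countably many orbits on $X^2\subseteq H^4$.

Take $k$ from Lemma \ref{frattini} and put $W=W_k$. If $l\ge k$ and $X_k/X_l$ has class $n$, then $[N,{}_{n+1}W]\le[N_k,{}_nW]\le N_l$. Every $L\in\cL$ contains such an $N_l$. \hfill $\square$\\

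Fix $K$ and $W$ as in Claims 2 and 3. Choose a finite set $F\subseteq W$ such that $C=C_N(F \bmod K)$ has least possible rank. For every $w\in W$, the group $C_C(w \bmod K)$ then has the same rank as $C$, so it is open in $C$. Remark \ref{baire} gives an open normal $U\le W$ with $[U,C\cap U]\le K$. The normal subgroup $C_N(U \bmod K)$ is tame, since its commutator with $U$ lies in $K$. So it equals $K$, and therefore
$$C\cap U\le K.$$
In other words, for every $x\in(N\cap U)\setminus K$ there is $f\in F$ such that $[x,f]$ is again in $(N\cap U)\setminus K$. This set is non-empty, because $[N:K]$ is infinite by $(*)$. Starting from any of its elements $x_0$, we obtain a sequence $x_{n+1}=[x_n,f_n]$, $f_n\in F$, of non-trivial elements of the finite group $\langle x_0,F\rangle$. But $x_n\in[N,{}_nW]$, so $x_n\to e$ by Claim 3, a contradiction. \hfill $\blacksquare$\\

We turn to Theorem \ref{B}, which reappears as Theorem \ref{abelian}.

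\defn
Let $D\le C$ be admissible abelian subgroups of $H$. The group $C/D$ is {\em minimal} if it is infinite and each admissible subgroup between $D$ and $C$ is a finite extension of $D$ or is open in $C$. An endomorphism of $C/D$ is {\em admissible} if it is continuous and commutes with some large subgroup preserving $C$ and $D$.
\edefn

\begin{lemma}\label{schur}
Let $M=C/D$ be minimal, $R$ its ring of admissible endomorphisms, and $I$ the ideal of those with finite image. Then $R/I$ is countable.
\end{lemma}
{\em Proof.} By minimality, elements of $R\setminus I$ have images of finite index. So does the product of any two of them, whence $R/I$ has no zero divisors.

Let $S$ be a finitely generated subring of $R$, and $\Gamma$ a large subgroup commuting with $S$. By Baire's theorem, some orbit $\Gamma m$ is non-meager in $M$. The stabilizer in $\Gamma$ of a representative of $m$ is large, so it has countably many orbits on $M$. Its fixed points thus form a countable compact group, which must be finite. This group contains $r(m)$ for each $r\in S$, so $\{r\in S: r(m)=0\}$ has finite index in $S$. Any such $r$ vanishes on $\Gamma m$, hence has open kernel and belongs to $I$.

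Thus finitely generated subrings of $R/I$ are finite, and by Wedderburn's theorem they are fields. So $R/I$ is an algebraic extension of a finite field. \hfill $\blacksquare$

\begin{theorem}\label{abelian}
Every small compact $G$-group whose $\NM$-rank is finite, or equals $\omega^\alpha$ for an ordinal $\alpha$, is abelian-by-finite.
\end{theorem}
{\em Proof.} The proof of Theorem \ref{nilpotent} gives an open nilpotent subgroup $H_0$ of $H$. Choose one of least class $c$, and suppose that $c\ge2$. Let $Z$ and $Z_2$ be its center and second center. Then $Z$ is not open, and the commutator map $H_0\times Z_2\to Z$ is a homomorphism in each variable.

Below, $U$ and $U_i$ denote open normal subgroups of $H_0$, and Remark \ref{baire} is applied in $H_0$. For a closed $B\le Z_2$ put
$$B_U=[U,B\cap U]\le Z\cap U,$$
and call $B$ {\em null} if $B_U=\{e\}$ for some $U$. The group $Z_2$ is not null. Otherwise, for some $U$, the lower central term $\gamma_{c-1}(U)\le Z_2\cap U$ would be central in $U$, and $U$ would have class less than $c$.\\[3mm]
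{\bf Case 1.} $\NM(H)=\omega^\alpha$.\\
For $b\in Z_2$, the map $h\mapsto[h,b]$ embeds $H_0/C_{H_0}(b)$ in $Z$, equivariantly for a large subgroup. By Fact \ref{lascar},
$$\omega^\alpha=\NM(H_0)\le\NM(C_{H_0}(b))\oplus\NM(Z)\quad\mbox{and}\quad \NM(Z)<\omega^\alpha .$$
The ordinals below $\omega^\alpha$ are closed under $\oplus$, so $C_{H_0}(b)$ has rank $\omega^\alpha$ and is open. By Remark \ref{baire}, $Z_2$ is null, a contradiction.\\[3mm]
{\bf Case 2.} $\NM(H)<\omega$.\\
Choose a non-null admissible $B\le Z_2$ of least rank, and then $U_0$ such that $C=B_{U_0}$ has least rank. For each $U\le U_0$, the group $B_U$ is open in $C$. It is also non-trivial and contained in $U$, so $C$ is infinite. As $\NM(C)$ is finite, we can choose $D$ of greatest rank among the admissible subgroups of infinite index in $C$. Then $C/D$ is minimal by Fact \ref{lascar}, and
\begin{equation*}\tag{$**$}
B_U\not\le D\quad\mbox{for every } U.
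\end{equation*}

By $(**)$ and Remark \ref{baire}, there is $a\in U_0$ such that $E=C_B(a \bmod D)$ is not open in $B$. By the choice of $B$, the group $E$ is null; say $[U_1,E\cap U_1]=\{e\}$ with $U_1\le U_0$. For $u\in U_0$ consider the homomorphism
$$f_u:B\cap U_1\to C/D,\qquad f_u(b)=[u,b]D.$$
The kernel $E\cap U_1$ of $f_a$ has infinite index, so the image $M$ of $f_a$ is infinite. Hence $M$ is open in $C/D$, and is itself minimal. Take $U_2\le U_1$ with $(C\cap U_2)D/D\le M$.

For $u\in U_2$, the map $f_u$ vanishes on $\ker f_a$ and takes its values in $M$. So $f_u=T_u\circ f_a$ for a unique endomorphism $T_u$ of $M$. It is continuous because $f_a$ is a quotient map onto $M$, and it commutes with any large subgroup which fixes $a,u$ and preserves $B,U_1,D$. In the notation of Lemma \ref{schur}, $u\mapsto T_u+I$ is therefore a homomorphism from $U_2$ to the countable additive group $R/I$. Its kernel has countable index, so it is non-meager in $U_2$. For $u$ in this kernel, $f_u$ has finite image, and so $C_B(u \bmod D)$ is open in $B$. Now Remark \ref{baire} contradicts $(**)$. \hfill $\blacksquare$\\

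In Case 2, finiteness of rank was used only to choose $D$ inside $C\le[H,H]$. So the same proof gives slightly more.

\begin{remark}
If $(H,G)$ is a small, $nm$-stable compact $G$-group and $[H,H]$ has finite $\NM$-rank, then $H$ is abelian-by-finite.
\end{remark}

\end{document}
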